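\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\NN{\mathsf{N}}
\def\CC{\mathsf{C}}
\def\LL{\mathsf{L}}
\def\KK{\mathbb{K}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\PH{\mathsf{PH}}
\def\MH{\mathsf{MH}}
\def\cd{\mathsf{cd}}
\def\Hom{\mathsf{Hom}}

\title[Short cycles and marked groups]{Short cycles in group homology and cohomological dimension of marked groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a systolic inequality which holds in every finitely generated group: a non-trivial $n$-cycle of the bar complex, with coefficients in any rational module, contains a symbol $[g_1|\dots|g_n]$ of total word length at least $c\,n\log n$. The constant $c>0$ depends only on the number of generators, and the order $n\log n$ is sharp. As a consequence, if the path homology of a marked group $(G,M)$ with finite $M$ computes the homology of $G$ with all coefficients, then the rational cohomological dimension of $G$ is bounded by a polynomial in $|M|$. This gives an answer to a question of Ivanov and Pavutnitskiy. We also give applications to magnitude homology, free resolutions, Eilenberg--MacLane graphs and cell decompositions of aspherical manifolds.
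\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Path homology of digraphs is due to Grigor'yan, Lin, Muranov and Yau \cite{GLMY}. Ivanov and Pavutnitskiy \cite{IP} extended it to \emph{marked groups}, that is, to couples $(G,M)$ where $G$ is a group and $1\in M\subseteq G$. Their complex $\Omega(G,M)$ is the largest subcomplex of the normalised bar complex which consists of combinations of symbols $[m_1|\dots|m_n]$ with $m_i\in M$. Its homology maps to the homology of the group,
\begin{equation}\label{eq:comparison}
\PH_*(G,M)\longrightarrow H_*(G),
\end{equation}
and $M$ is called \emph{coacyclic} if this map is an isomorphism over $\ZZ$. They asked how well subsets can control the homology of a group. In particular, they asked for a connection between the (co)homological dimension of a group and its ``nice'' subsets, where niceness should be a form of coacyclicity that involves coefficients.

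We call $M$ \emph{resolving} if \eqref{eq:comparison} is an isomorphism with all coefficients. Equivalently, the Cayley digraph of $(G,M)$ has the path homology of a point, a condition studied in \cite{DIMZ}. For such $M$ the length of $\Omega(G,M)$ bounds the cohomological dimension of $G$. However, this length is infinite as soon as $M$ contains a non-trivial element together with its inverse, so it is not clear that a finite resolving subset restricts the dimension at all.

The goal of this paper is to show that it does. For any resolving subset $M$ of any group $G$ with $|M|<\infty$ we prove (Theorem \ref{th:marked})
\begin{equation}\label{eq:intro:cd}
\cd_\QQ\, G<(2|M|)^{30}.
\end{equation}
If $G$ is residually finite, the same bound holds for its virtual cohomological dimension. In fact, for an \emph{arbitrary} finite $M$ the map \eqref{eq:comparison} vanishes in all degrees $n\geq (2|M|)^{30}$, with coefficients in any $\QQ G$-module. For example, Thompson's group $F$ has no finite coacyclic subset, although it has a classifying space with two cells in each positive dimension.

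These results follow from an inequality which does not mention path homology. Let $G$ be a finitely generated group, and suppose that the unit ball of its word metric has at most $q$ elements, $q\geq 2$. We show (Theorem \ref{th:main} and Corollary \ref{cor:main}) that any $n$-cycle of the normalised bar complex with coefficients in a $\QQ G$-module is either a boundary or contains a symbol $[g_1|\dots|g_n]$ with
\begin{equation}\label{eq:intro:length}
|g_1|+\dots+|g_n|>\frac{n\log n}{30\log q}.
\end{equation}
Nothing else is assumed about the group, the number of terms of the cycle or the size of its coefficients. The inequality is sharp in both $n$ and $q$ up to the absolute constant (Proposition \ref{prop:sharp}). For a finitely generated graded Lie algebra the analogous statement is elementary, because a non-zero exterior monomial has $n$ distinct factors. This reason is not available for groups, where a symbol may repeat the same few letters.

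We prove the inequality for free actions on graphs of bounded degree. In Section \ref{sec:applications} we use this to obtain several further results. If $G$ is finitely generated and $\cd_\QQ\,G=\infty$, then for all large $n$ its Cayley graph has non-zero magnitude homology $\MH_{n,k}$ for some $k$ of order at least $n\log n$. In every free resolution of such a group, the word lengths in the first $n$ differentials are on average of order at least $\log n$. An Eilenberg--MacLane graph of bounded degree has a fundamental group of finite rational cohomological dimension. Finally, every regular cell decomposition of a closed aspherical $n$-manifold has a cell with more than $n^{1/30}-1$ facets and cofacets, whereas four are enough for the $n$-sphere.

The proof follows the principle of Gromov \cite{Gromov}, Guth \cite{Guth} and Papasoglu \cite{Papasoglu} that a space of small local volume can be pushed into a complex of smaller dimension. Only exponentially many short $n$-simplices start at a given vertex, while each of them has volume about $1/n!$. We choose $n$ independent random partitions, using the exponential shifts of Miller, Peng and Xu \cite{MPX}. The key estimate (Lemma \ref{lemma:tie}) says that the walls of all $n$ partitions meet in a given short simplex with probability about $n^{-n/2}$. The Lov\'asz local lemma then removes all such meeting points; it was applied to random partitions of graphs earlier in \cite{KL}. This gives a map to a complex of dimension $n-1$. We restore equivariance by averaging over an invariant measure, as in the work of Braun and Sauer \cite{BS}. The partitions are constructed in Section \ref{sec:partitions}, and the proof is completed in Section \ref{sec:join}.

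We do not determine the best exponent in \eqref{eq:intro:cd}. Free abelian groups show that it is at least $1$.

\section{The length filtration}\label{sec:length}

\subsection{Definition}
Throughout the paper $\Gamma$ is a connected graph with vertex set $V$, path metric $d$ and closed balls $B(v,r)$. We fix an integer $q\geq 2$ such that $|B(v,1)|\leq q$ for all $v$. Then $|B(v,r)|\leq q^r$. We also fix a group $G$ which acts on $\Gamma$ and acts freely on $V$. The main example is a Cayley graph, but the number of orbits may be infinite.

Let $\KK$ be a commutative ring. The sequences $\sigma=(x_0,\dots,x_k)\in V^{k+1}$ form a contractible simplicial set, whose faces delete entries and whose degeneracies repeat them. We write $\CC$ for its chain complex over $\KK$ and $\NN$ for its normalised complex. Then $\NN$ is a free resolution of $\KK$ over $\KK G$. So $\NN\otimes_G A$ and $\Hom_G(\NN,A)$ compute $H_*(G;A)$ and $H^*(G;A)$ for any $\KK G$-module $A$.

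The \emph{length} of a sequence is
\begin{equation}
\LL(x_0,\dots,x_k)=\sum_{i=1}^k d(x_{i-1},x_i).
\end{equation}
Faces do not increase it and degeneracies preserve it. Hence the sequences of length at most $\ell$ form a simplicial subset, and they span subcomplexes $\CC^\ell\subseteq\CC$ and $\NN^\ell\subseteq\NN$. This is the filtration which underlies magnitude homology and the magnitude-path spectral sequence \cite{HW,Asao,DIMZ}. Note that $\NN^\ell_k$ is a free $\KK G$-module and a direct summand of $\NN_k$.

If $V=G$, then $\NN\otimes_G A$ is the normalised bar complex. The symbol $[g_1|\dots|g_k]$ corresponds to the sequence $(1,g_1,g_1g_2,\dots,g_1\cdots g_k)$, whose length is $|g_1|+\dots+|g_k|$.

\subsection{The vanishing theorem}

\begin{theorem}\label{th:main}
Let $n$ and $\ell$ be positive integers such that
\begin{equation}\label{eq:range}
n\leq \ell\leq \frac{n\log n}{30\log q}.
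\end{equation}
Assume one of the following:
\begin{itemize}
\item[(a)] $\KK=\QQ$;
\item[(b)] $\KK$ is arbitrary, and $d(v,gv)>6\ell$ for all $v\in V$ and $g\in G\setminus\{1\}$.
\end{itemize}
Then there are $\KK G$-homomorphisms $h:\NN^\ell_{n-1}\to\NN_n$ and $h':\NN^\ell_n\to\NN_{n+1}$ such that
\begin{equation}\label{eq:homotopy}
z=\partial h'(z)+h(\partial z),\hspace{1cm} z\in\NN^\ell_n.
\end{equation}
\end{theorem}

The restriction $\ell\geq n$ is harmless, because $\NN^\ell_n=0$ for $\ell<n$.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{th:main}, let $A$ be any $\KK G$-module. Then the map $H_n(\NN^\ell\otimes_GA)\to H_n(G;A)$ is zero, and every class in $H^n(G;A)$ is represented by a cocycle which vanishes on $\NN^\ell_n$.
\end{corollary}
\begin{proof}
The first assertion follows by tensoring \eqref{eq:homotopy} with $A$. Let $c:\NN_n\to A$ be a cocycle. Extend $ch:\NN^\ell_{n-1}\to A$ to $b:\NN_{n-1}\to A$ by zero on sequences of length greater than $\ell$. By \eqref{eq:homotopy}, the cocycle $c-b\partial$ vanishes on $\NN^\ell_n$.
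\end{proof}

The next two sections contain the proof of Theorem \ref{th:main}. There we fix $n$ and $\ell$ satisfying \eqref{eq:range}. We assume $|V|\geq2$, since otherwise $\NN_n=0$.

\section{Random partitions}\label{sec:partitions}

\subsection{Scores and ties}
A \emph{labelling} is a family $\xi=(\xi^j_v)$ of non-negative real numbers, where $v\in V$ and $1\leq j\leq n$. We call $j$ a \emph{colour}. The group acts on labellings by $(g\xi)^j_{gv}=\xi^j_v$.

Let $\sigma=(x_0,\dots,x_k)$, and let $t=(t_0,\dots,t_k)$ be a point of the standard simplex $\Delta^k$. The \emph{score} of a vertex $v$ in the colour $j$ is
\begin{equation}
s^j_v(\sigma,t)=\xi^j_v-\rho_v(\sigma,t),\hspace{1cm}\text{where}\quad
\rho_v(\sigma,t)=\sum_{i=0}^k t_i\,d(v,x_i).
\end{equation}
Each colour partitions $\Delta^k$ according to which vertex has the largest score. For a finite set $W\subseteq V$ we say that the colour $j$ is \emph{tied in $W$ at $(\sigma,t)$} if the maximum of $s^j_v(\sigma,t)$ over $v\in W$ is attained at least twice. We say that $\sigma$ has a \emph{common tie in $W$} if there is a point $t$ such that all $n$ colours are tied in $W$ at $(\sigma,t)$. Since $\Delta^k$ is compact, this is a closed condition on $\xi$.

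\begin{lemma}\label{lemma:local}
Assume that $\xi$ takes values in $[0,\ell]$ and that $\LL(\sigma)\leq\ell$. Fix $j$ and $t$. Then the largest and the second largest of the scores $s^j_v(\sigma,t)$, counted with multiplicity, are the same whether $v$ ranges over $V$ or over $B(x_0,3\ell)$. Every vertex with the largest score lies in $B(x_0,3\ell)$.
\end{lemma}
\begin{proof}
We have $d(x_0,x_i)\leq \ell$ for all $i$. So the score of $x_0$ is at least $-\ell$, and the score of a neighbour of $x_0$ is at least $-\ell-1$. If $d(x_0,v)\geq3\ell+1$, then $\rho_v\geq 2\ell+1$, and the score of $v$ is at most $-\ell-1$.
\end{proof}

\subsection{The probability of a common tie}

\begin{lemma}\label{lemma:tie}
Let $W\subseteq V$ be finite with $|W|\geq2$, and let $\sigma=(x_0,\dots,x_n)$. Assume that the $\xi^j_v$ are independent random variables with the exponential density $p(z)=\lambda e^{-\lambda z}$, $z\geq0$. Then
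\begin{equation}
\PP(\sigma\text{ has a common tie in }W)\leq\frac{(2\lambda\sqrt n)^n}{n!}\prod_{i=1}^n d(x_{i-1},x_i).
\end{equation}
\end{lemma}
\begin{proof}
Set $\ell_i=d(x_{i-1},x_i)$. The coordinates $u_i=t_i+\dots+t_n$ identify $\Delta^n$ with the set
\[
U=\{u\in\RR^n\mid 1\geq u_1\geq\dots\geq u_n\geq0\},
\]
whose volume is $1/n!$. In these coordinates
\[
\rho_v(u)=d(v,x_0)+\sum_{i=1}^n u_i\big(d(v,x_i)-d(v,x_{i-1})\big),
\]
and hence $|\partial\rho_v/\partial u_i|\leq\ell_i$.

For $\mathbf v=(v_1,\dots,v_n)\in W^n$ consider the random map $\Phi^{\mathbf v}:U\to\RR^n$ with components
\begin{equation}
\Phi^{\mathbf v}_j(u)=\rho_{v_j}(u)+\max_{w\in W\setminus\{v_j\}}\big(\xi^j_w-\rho_w(u)\big).
\end{equation}
It is independent of the random vector $\xi_{\mathbf v}=(\xi^1_{v_1},\dots,\xi^n_{v_n})$. Suppose that all colours are tied at $u$, and let $v_j$ have the largest score in the colour $j$. Then $\xi_{\mathbf v}=\Phi^{\mathbf v}(u)$. Therefore the probability of a common tie is at most
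\begin{equation}\label{eq:union}
\sum_{\mathbf v\in W^n}\PP\big(\xi_{\mathbf v}\in\Phi^{\mathbf v}(U)\big).
\end{equation}

The map $\Phi^{\mathbf v}$ is piecewise affine. On each piece its $j$-th component differs by a constant from $\rho_{v_j}-\rho_w$ for some $w$. So all entries in the $i$-th column of its Jacobian matrix have absolute value at most $2\ell_i$. By Hadamard's inequality, the absolute value of its Jacobian determinant is at most
\[
H=(2\sqrt n)^n\ell_1\cdots\ell_n.
\]
Put $p(z)=0$ for $z<0$. We condition on $\Phi^{\mathbf v}$ and change variables on each affine piece. A piece with zero determinant has an image of measure zero. We obtain
\begin{equation}\label{eq:area}
\PP\big(\xi_{\mathbf v}\in\Phi^{\mathbf v}(U)\big)
=\EE\int_{\Phi^{\mathbf v}(U)}\prod_{j=1}^n p(z_j)\,dz
\leq H\int_U\prod_{j=1}^n\EE\,p\big(\Phi^{\mathbf v}_j(u)\big)\,du.
\end{equation}
The expectation splits into a product because different colours are independent.

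For every real $z$ we have $p(z)\leq\lambda\,\PP(\xi^j_{v_j}>z)$. Hence
\[
\EE\,p\big(\Phi^{\mathbf v}_j(u)\big)\leq\lambda\,\PP\big(\xi^j_{v_j}>\Phi^{\mathbf v}_j(u)\big).
\]
The event on the right says that $v_j$ is the only vertex of $W$ with the largest score in the colour $j$ at $u$. For different $v_j$ these events are disjoint. So the sum over $\mathbf v$ of the integrands on the right of \eqref{eq:area} is at most $\lambda^n$. Thus \eqref{eq:union} is at most $H\lambda^n/n!$.
\end{proof}

\subsection{An invariant local lemma}
The next lemma is a known consequence of the work of Moser and Tardos; stronger results can be found in \cite{Bernshteyn}. We include a proof of the form that we need.

\begin{lemma}[{cf.\ \cite{MT,Bernshteyn}}]\label{lemma:LLL}
Let $(\xi_v)_{v\in I}$ be a countable family of independent identically distributed random vectors, and let $D\geq2$ be an integer. For $v\in I$ let $E_v$ be an event determined by the variables with indices in a finite non-empty set $W_v\subseteq I$. Assume that for every $v$
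\[
|\{w\in I\mid W_w\cap W_v\neq\emptyset\}|\leq D,\hspace{1cm}\PP(E_v)\leq\frac1{eD}.
\]
Let a group act on $I$ so that $gW_v=W_{gv}$ and $gE_v=E_{gv}$. Then the set of families $(\xi_v)$ for which no $E_v$ occurs carries an invariant probability measure.
\end{lemma}
\begin{proof}
Call $v$ and $w$ neighbours if $W_v\cap W_w\neq\emptyset$. To \emph{resample} $E_v$ means to replace the variables on which it depends by new independent copies.

We use \cite[Th.~1.2]{MT}. For a finite family of events, it concerns the algorithm which repeatedly picks an occurring event, by any deterministic or random rule, and resamples it. Suppose that each event shares variables with at most $D-1$ others and has probability at most $x(1-x)^{D-1}$, where $0<x<1$. Then each event is resampled at most $x/(1-x)$ times in expectation. For any finite subfamily of our events we may take $x=1/D$, and then $x/(1-x)\leq1$.

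Now run the following process on the whole family. Start with independent samples. In each round give the indices new independent priorities, uniform in $[0,1]$. Select $v$ if $E_v$ occurs and $v$ has a higher priority than every other neighbour $w$ for which $E_w$ occurs. The selected events share no variables, and we resample all of them. The law of this process is invariant under the group.

Fix $v$ and a number of rounds. During these rounds $v$ is selected at the same times as in the process restricted to a sufficiently large finite subfamily. The restricted process is a run of the above algorithm, because the events selected in one round can be resampled one after another. So the expected number of selections of $v$ is at most $1$, whatever the number of rounds.

It follows that almost surely each $v$ is selected only finitely often. Each index lies in at most $D$ sets $W_v$, so each variable is eventually constant. Moreover, almost surely each $v$ has the highest priority among all its neighbours in infinitely many rounds. If $E_v$ occurred for the limit family, then $v$ would be selected in all but finitely many of these rounds. Hence almost surely no $E_v$ occurs in the limit, and the law of the limit is the required measure.
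\end{proof}

\subsection{Good labellings}
We call a labelling \emph{good} if it takes values in $[0,\ell]$ and no sequence $\sigma=(x_0,\dots,x_n)$ with $\LL(\sigma)\leq\ell$ has a common tie in $B(x_0,3\ell)$.

\begin{proposition}\label{prop:good}
There are a finite set $\Sigma\subseteq[0,\ell]$ and a $G$-invariant probability measure $\mu$ on the set of good labellings with values in $\Sigma$. Under assumption {\rm(b)} of Theorem \ref{th:main}, the measure $\mu$ can be chosen to be concentrated at one point.
\end{proposition}
\begin{proof}
Set $a=\ell/n$ and $\lambda=10\log q$. By \eqref{eq:range} we have $a\geq1$ and $n\geq q^{30a}\geq2^{30}$. Let the $\xi^j_v$ be independent and exponential with parameter $\lambda$. Put $W_v=B(v,3\ell)$ and $D=q^{6\ell}$. Then $W_v$ meets $W_w$ for at most $D$ vertices $w$.

Denote by $T_v$ the set of labellings of $W_v$ with values in $[0,\ell]$ for which some sequence $(v,x_1,\dots,x_n)$ of length at most $\ell$ has a common tie in $W_v$. This set is compact. Each such sequence is obtained from a walk of $\ell$ steps starting at $v$, with stationary steps allowed, by choosing $n$ times $0\leq\tau_1\leq\dots\leq\tau_n\leq\ell$. So the number of these sequences is at most
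\[
q^\ell\binom{\ell+n}{n}\leq(4q)^\ell\leq q^{3\ell}.
\]
For each of them $\prod_i d(x_{i-1},x_i)\leq a^n$. Lemma \ref{lemma:tie} and the inequality $n!\geq(n/e)^n$ give
\[
\PP(T_v)\leq q^{3\ell}\left(\frac{2e\lambda a}{\sqrt n}\right)^n.
\]
Since $ey\leq e^y$ for all $y$, we have $2e\lambda a=20\,e\,(a\log q)\leq20q^a$. Also $\sqrt n\geq q^{15a}$. Therefore
\begin{equation}\label{eq:small1}
D\cdot\PP(T_v)\leq\big(20\,q^{-5a}\big)^n\leq(5/8)^n<1/10.
\end{equation}
Further,
\begin{equation}\label{eq:small2}
D\cdot\PP\big(\max_j\xi^j_v>\ell\big)\leq Dne^{-\lambda\ell}=nq^{-4\ell}\leq n\cdot16^{-n}<1/10.
\end{equation}

Let $T_v^\eta$ be the closed $\eta$-neighbourhood of $T_v$ in the maximum norm. Since $T_v$ is compact, $\PP(T^\eta_v)\to\PP(T_v)$ as $\eta\to0$. The set $T_v$ is determined by the pointed metric space $(W_v,d,v)$, and there are only finitely many such spaces up to isometry. So by \eqref{eq:small1} there is one $\eta>0$ such that $D\cdot\PP(T^\eta_v)<1/10$ for all $v$.

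Let $E_v$ be the event that $\max_j\xi^j_v>\ell$ or the restriction of $\xi$ to $W_v$ lies in $T^\eta_v$. By \eqref{eq:small2}, we have $D\cdot\PP(E_v)<1/5<1/e$. Lemma \ref{lemma:LLL} gives a $G$-invariant random labelling for which no $E_v$ occurs. Round all its values down to multiples of $\eta$. The new labelling takes values in $\Sigma=\eta\ZZ\cap[0,\ell]$, and none of its restrictions lies in a set $T_v$. So it is good, and we take $\mu$ to be its law.

Now assume (b). Use $G$-invariant labellings, with one independent random vector and one event for each orbit in $V/G$. The ball $W_v$ embeds into $V/G$, so the probability of $E_v$ does not change. The image of $W_v$ meets the image of $W_w$ for at most $D$ orbits $Gw$. By Lemma \ref{lemma:LLL} with $I=V/G$ and the trivial group, there is a $G$-invariant labelling for which no $E_v$ occurs. We round it as before.
\end{proof}

\section{Maps to the join}\label{sec:join}

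\subsection{Singular simplices associated with a good labelling}
Let $J$ be the join of $n$ copies of the discrete set $V$. Its vertices are couples $(j,v)$ with $1\leq j\leq n$ and $v\in V$. Its simplices are sets of vertices of distinct colours, which we order by colour. Then
\begin{equation}
\dim J=n-1.
\end{equation}
The action of $G$ on $J$ preserves colours, so it is free on simplices and on points.

Let $\xi$ be a good labelling, and let $\sigma=(x_0,\dots,x_k)$ satisfy $k\leq n$ and $\LL(\sigma)\leq\ell$. For $t\in\Delta^k$ set
\begin{equation}
\gamma^j_v(\sigma,t)=\max\Big(0,\ s^j_v(\sigma,t)-\max_{w\in V\setminus\{v\}}s^j_w(\sigma,t)\Big).
\end{equation}
For each $j$ at most one of these numbers is non-zero. By Lemma \ref{lemma:local}, they vanish for $v\notin B(x_0,3\ell)$, and the inner maximum can be taken over this ball. In particular, they are continuous in $t$.

They do not all vanish. For $k=n$ this is the definition of a good labelling. For $k<n$ we repeat the last vertex of $\sigma$ until there are $n+1$ entries and extend $t$ by zeros, which changes neither the length nor the scores. So we obtain a singular simplex
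\begin{equation}
f_{\xi,\sigma}:\Delta^k\longrightarrow J,\hspace{1cm}
f_{\xi,\sigma}(t)=\frac{\sum_{j,v}\gamma^j_v(\sigma,t)\cdot(j,v)}{\sum_{j,v}\gamma^j_v(\sigma,t)}.
\end{equation}

\begin{lemma}\label{lemma:f}
The simplices $f_{\xi,\sigma}$ have the following properties.
\begin{enumerate}
\item The $i$-th face of $f_{\xi,\sigma}$ is $f_{\xi,d_i\sigma}$.
\item $f_{g\xi,g\sigma}=g\circ f_{\xi,\sigma}$ for $g\in G$.
\item For fixed $\sigma$, the simplex $f_{\xi,\sigma}$ depends only on the restriction of $\xi$ to $B(x_0,3\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the face $t_i=0$ the scores for $\sigma$ equal the scores for $d_i\sigma$, which gives (1). The group preserves $d$, which gives (2). Lemma \ref{lemma:local} gives (3).
\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\Sigma$ and $\mu$ from Proposition \ref{prop:good}. Write $S(J;\KK)$ for the singular chain complex of $J$. We first construct an augmentation-preserving morphism of complexes of $\KK G$-modules
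\begin{equation}
\theta:\CC^\ell_{\leq n}\longrightarrow S(J;\KK).
\end{equation}
In case (b) the measure is concentrated at a $G$-invariant labelling $\xi$, and we put $\theta(\sigma)=f_{\xi,\sigma}$. In case (a) we consider
\begin{equation}
\theta_\RR(\sigma)=\int f_{\xi,\sigma}\,d\mu(\xi)=\sum_f\mu\{\xi\mid f_{\xi,\sigma}=f\}\cdot f\ \in\ S_k(J;\RR).
\end{equation}
The sum is finite by Lemma \ref{lemma:f}(3), since $\Sigma$ is finite. The map $\theta_\RR$ commutes with the differentials by Lemma \ref{lemma:f}(1). It is equivariant by Lemma \ref{lemma:f}(2) and the invariance of $\mu$. It preserves the augmentation because $\mu$ has total mass $1$. We obtain $\theta$ by applying to the coefficients a $\QQ$-linear map $\RR\to\QQ$ which sends $1$ to $1$.

Let $C(J)$ be the simplicial chain complex of $J$. The inclusion $C(J)\to S(J;\KK)$ is a quasi-isomorphism of non-negatively graded complexes of free $\KK G$-modules. Hence it has an equivariant homotopy inverse, which preserves the augmentation. Forgetting the colours gives a morphism $C(J)\to\NN$. Finally, the Dold--Kan decomposition gives a natural section $\NN^\ell\to\CC^\ell$. Denote by $\psi$ the composition
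\begin{equation}
\NN^\ell_{\leq n}\longrightarrow\CC^\ell_{\leq n}\overset{\theta}\longrightarrow S(J;\KK)\longrightarrow C(J)\longrightarrow\NN.
\end{equation}
Since $C_n(J)=0$, we have $\psi_n=0$.

Both $\psi$ and the inclusion $\NN^\ell_{\leq n}\to\NN$ are augmentation-preserving morphisms from a complex of free $\KK G$-modules to a resolution of $\KK$. So they are homotopic over $\KK G$ \cite[Ch.~I, \S7]{Brown}. In degree $n$ the homotopy gives \eqref{eq:homotopy}.
\end{proof}

\section{Marked groups}\label{sec:marked}

\subsection{Resolving subsets}
Let $(G,M)$ be a marked group and let $\KK$ be $\ZZ$ or $\QQ$. Consider the complex $\NN$ for $V=G$. Let $\mathcal A_k\subseteq\NN_k$ be spanned by the sequences $(g_0,\dots,g_k)$ with all $g_{i-1}^{-1}g_i\in M$. The path complex of the Cayley digraph is given by
\begin{equation}
\widetilde\Omega_k(G,M)=\mathcal A_k\cap\partial^{-1}(\mathcal A_{k-1}).
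\end{equation}
The two exterior faces of such a sequence lie in $\mathcal A_{k-1}$, and the interior faces preserve $g_0$. It follows that $\widetilde\Omega_k(G,M)\cong\KK G\otimes\Omega_k(G,M)$. So $\widetilde\Omega(G,M)$ is a complex of free $\KK G$-modules. Its complex of coinvariants is the complex $\Omega(G,M)$ of \cite{IP}, up to the order in which products are written. For a $\KK G$-module $A$ we set
\begin{equation}
\PH_*(G,M;A)=H_*\big(\widetilde\Omega(G,M)\otimes_GA\big).
\end{equation}

\begin{definition}
The subset $M$ is \emph{resolving over $\KK$} if the map $\PH_*(G,M;A)\to H_*(G;A)$ is an isomorphism for all $\KK G$-modules $A$.
\end{definition}

Taking $A=\KK G$, we see that this holds if and only if $\widetilde\Omega(G,M)$ is a resolution of $\KK$. In this case $M$ generates $G$. A subset which is resolving over $\ZZ$ is coacyclic, and it is also resolving over $\QQ$.

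\subsection{Cohomological dimension}

\begin{theorem}\label{th:marked}
Let $(G,M)$ be a marked group with finite $M$, and set $n_0=(2|M|)^{30}$.
\begin{enumerate}
\item Let $n\geq n_0$ and let $A$ be a $\QQ G$-module. Then every $n$-cycle of the normalised bar complex with coefficients in $A$, all of whose symbols have entries in $M$, is a boundary. In particular, the map $\PH_n(G,M;A)\to H_n(G;A)$ is zero.
\item If $M$ is coacyclic, then $H_n(G;\QQ)=0$ for $n\geq n_0$.
\item If $M$ is resolving over $\QQ$, then $\cd_\QQ\,G<n_0$.
\item If $M$ is resolving over $\ZZ$ and $G$ is residually finite, then $G$ has a subgroup $G'$ of finite index with $\cd_\ZZ\,G'<n_0$. If $G$ is also torsion-free, then $\cd_\ZZ\,G<n_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The cycle lies in the bar complex of the subgroup generated by $M$, so we may assume that $M$ generates $G$. Let $\Gamma$ be the undirected Cayley graph. We may take $q=2|M|$, and then \eqref{eq:range} holds with $\ell=n$. The given cycle is a cycle of $\NN^n\otimes_GA$, and Corollary \ref{cor:main} applies.

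(2) The space $H_n(G;\QQ)$ is spanned by classes of cycles from $\Omega_n(G,M)$. They vanish by (1).

(3) Take $n=\ell=n_0$. Restriction of cochains from $\NN$ to $\widetilde\Omega(G,M)$ induces an isomorphism on cohomology. On the other hand, $\widetilde\Omega_n(G,M)\subseteq\NN^n_n$. By Corollary \ref{cor:main}, this isomorphism is zero in degree $n$. So $H^n(G;A)=0$ for all $\QQ G$-modules $A$.

(4) Choose a normal subgroup $G'$ of finite index without non-trivial elements of word length at most $6n_0$. For $g\in G'\setminus\{1\}$ and $v\in G$ we have $d(v,gv)=|v^{-1}gv|>6n_0$. So the action of $G'$ on $\Gamma$ satisfies assumption (b), and the proof of (3) works over $\ZZ G'$. The last assertion follows from Serre's theorem \cite[Ch.~VIII, \S3]{Brown}.
\end{proof}

\begin{remark}
The bound does not depend much on the definition of a nice subset. By (1), if $\PH_n(G,M;A)\to H_n(G;A)$ is surjective for all $\QQ G$-modules $A$ in a single degree $n\geq n_0$, then the rational homological dimension of $G$ is less than $n$.
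\end{remark}

\subsection{Examples}

\begin{example}
For $M=\{0,e_1,\dots,e_n\}\subseteq\ZZ^n$ the complex $\widetilde\Omega(\ZZ^n,M)$ is the Koszul resolution, and $\cd_\QQ\,\ZZ^n=|M|-1$. So the bound in Theorem \ref{th:marked}(3) has to be at least linear.
\end{example}

\begin{example}
The subset $M=G$ of $G=\ZZ/2$ is resolving over $\ZZ$, but $\cd_\ZZ\,G=\infty$. So Theorem \ref{th:main} fails over $\ZZ$ without some additional assumption.
\end{example}

\begin{example}
For Thompson's group $F$ we have $H_n(F;\ZZ)\cong\ZZ^2$ for all $n\geq1$ \cite{BG}. Hence $F$ has no finite coacyclic subset. Similarly, a group which contains $\ZZ^n$ for every $n$ has no finite resolving subset. This applies to $F$ and to every group containing it.
\end{example}

The next proposition shows that the constant $1/30$ in \eqref{eq:range} cannot be replaced by $15$, even for trivial coefficients.

\begin{proposition}\label{prop:sharp}
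Let $F_r$ be the free group of rank $r\geq2$. Let $G=\ZZ\wr F_r$, with the generating set formed by a generator $b$ of $\ZZ$ and a basis of $F_r$, so that $q=2r+3$. Then for every $n\geq q$ some non-zero class in $H_n(G;\QQ)$ is represented by a cycle whose symbols have length at most $15\,n\log n/\log q$.
\end{proposition}
\begin{proof}
Choose distinct positive words $w_1,\dots,w_n\in F_r$ of length $k=\lceil\log_rn\rceil$, and set $b_i=w_ibw_i^{-1}$. These elements are part of the standard basis of the free abelian group $B=\bigoplus_{F_r}\ZZ$. The cycle
\[
z=\sum_{\pi\in S_n}{\sf sgn}(\pi)\,[b_{\pi(1)}|\dots|b_{\pi(n)}]
\]
represents $b_1\wedge\dots\wedge b_n$ in $H_n(B;\QQ)=\Lambda^n(B\otimes\QQ)$. The group $F_r$ acts freely on its $n$-element subsets, so this element is non-zero in the coinvariants $H_n(B;\QQ)_{F_r}$. The Lyndon--Hochschild--Serre spectral sequence has only two columns, so the coinvariants embed into $H_n(G;\QQ)$. Finally, $q\leq r^3$, and hence each symbol of $z$ has length at most $n(2k+1)\leq5n\log_rn\leq15\,n\log n/\log q$.
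\end{proof}

\section{Further applications}\label{sec:applications}

In this section $\KK=\QQ$, and $\Gamma$, $q$ and $G$ are as in Section \ref{sec:length}.

\subsection{Magnitude homology}
The magnitude homology of $\Gamma$ is $\MH_{n,k}(\Gamma)=H_n(\NN^k/\NN^{k-1})$ \cite{HW}. The graph is called \emph{diagonal} if these groups vanish for $k\neq n$. For the relation of this property to Koszul algebras see \cite{IM}.

\begin{theorem}\label{th:magnitude}
If $q^{30}\leq n\leq\cd_\QQ\,G$, then $\MH_{n,k}(\Gamma)\neq0$ for some $k>n\log n/(30\log q)$. In particular, if $\Gamma$ is diagonal, then $\cd_\QQ\,G<q^{30}$.
\end{theorem}
\begin{proof}
Set $\ell=\lfloor n\log n/(30\log q)\rfloor\geq n$, and assume that $\MH_{n,k}(\Gamma)=0$ for all $k>\ell$. The differential of $\NN^k/\NN^{k-1}$ preserves the first vertex of a sequence. So this complex is isomorphic to $\QQ G\otimes Z^k$, where $Z^k$ is the direct summand spanned by the sequences starting in a fixed set of orbit representatives. Therefore, for any $\QQ G$-module $A$ and any $k>\ell$,
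\begin{equation}\label{eq:graded}
H^n\big(\Hom_G(\NN^k/\NN^{k-1},A)\big)\cong\Hom_\QQ(H_n(Z^k),A)=0.
\end{equation}

By Corollary \ref{cor:main}, a class in $H^n(G;A)$ has a representative $c_\ell$ which vanishes on $\NN^\ell_n$. Suppose that $k>\ell$ and that a representative $c_{k-1}$ vanishes on $\NN^{k-1}_n$. By \eqref{eq:graded}, there is an equivariant cochain $b_k$, supported on sequences of length exactly $k$, such that $c_k=c_{k-1}-b_k\partial$ vanishes on $\NN^k_n$. The cochains $b_k$ have disjoint supports. So $b=\sum_kb_k$ is well defined, and $c_\ell=b\partial$. Thus $H^n(G;A)=0$ for all $A$, which contradicts $n\leq\cd_\QQ\,G$.
\end{proof}

\subsection{Propagation of free resolutions}
Let $P$ be a non-negatively graded complex of $\QQ G$-modules with an augmentation $\varepsilon:P_0\to\QQ$. Assume that each $P_k$ has a $\QQ$-basis which is permuted by $G$, and that each basis element $e$ has a \emph{position} $x(e)\in V$ with $x(ge)=gx(e)$. Then the modules $P_k$ are free. Let $r_1,r_2,\dots$ be non-negative integers. We say that $P$ has \emph{propagation at most $(r_k)$} if $d(x(e),x(e'))\leq r_k$ whenever $e$ has degree $k$ and $e'$ occurs in $\partial e$.

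\begin{theorem}\label{th:propagation}
Assume that $P$ has propagation at most $(r_k)$, that $n\geq q^{30}$, and that
\[
r_1+\dots+r_n\leq\frac{n\log n}{30\log q}.
\]
Then the canonical map $H_n(P\otimes_GA)\to H_n(G;A)$ is zero for every $\QQ G$-module $A$. If $P$ is a resolution of $\QQ$, then $\cd_\QQ\,G<n$.
\end{theorem}
\begin{proof}
For $v\in V$ the map $\kappa_v(x_0,\dots,x_k)=(v,x_0,\dots,x_k)$ defines a contraction of the augmented complex $\NN$. Set $\varphi(e)=\varepsilon(e)\cdot(x(e))$ in degree zero, and $\varphi(e)=\kappa_{x(e)}\varphi(\partial e)$ in positive degrees. Then $\varphi:P\to\NN$ is an equivariant augmentation-preserving morphism of complexes, so it induces the canonical maps.

By induction, for $e$ of degree $k$ every sequence occurring in $\varphi(e)$ starts at $x(e)$ and has length at most $r_1+\dots+r_k$. Hence $\varphi(P_{\leq n})\subseteq\NN^\ell$, where $\ell=\max(n,r_1+\dots+r_n)$ satisfies \eqref{eq:range}. By Corollary \ref{cor:main}, the morphism $\varphi$ induces zero on homology and on cohomology in degree $n$, with any coefficients. If $P$ is a resolution, these induced maps are isomorphisms.
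\end{proof}

\begin{corollary}
Let $G$ be a finitely generated group with $\cd_\QQ\,G=\infty$, and let $\Gamma$ be its Cayley graph. Consider any free resolution of $\QQ$ over $\QQ G$ with chosen bases. Suppose that the matrix of its $k$-th differential involves only group elements of word length at most $r_k$. Then
\[
\frac{r_1+\dots+r_n}{n}>\frac{\log n}{30\log q}\hspace{1cm}\text{for all }n\geq q^{30}.
\]
In particular, the differentials together involve infinitely many group elements.
\end{corollary}
\begin{proof}
For each free generator $e$ put $x(ge)=g$, and apply Theorem \ref{th:propagation}.
\end{proof}

\subsection{Regular cell complexes}
The \emph{degree} of a $k$-cell of a regular CW complex is the number of cells of dimension $k-1$ or $k+1$ incident to it. In the decomposition of $S^n$ into hemispheres all degrees are at most four.

\begin{corollary}
Let $Y$ be a connected regular CW complex whose cells have degree at most $q-1$. Then the map $H_n(Y;\QQ)\to H_n(\pi_1Y;\QQ)$ is zero for $n\geq q^{30}$. If $Y$ is aspherical, then $\cd_\QQ\,\pi_1Y<q^{30}$. In particular, every regular cell decomposition of a closed aspherical $n$-manifold has a cell of degree greater than $n^{1/30}-1$.
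\end{corollary}
\begin{proof}
Let $\Gamma$ be the Hasse diagram of the poset of cells of the universal cover of $Y$. It is connected, and $\pi_1Y$ acts freely on its vertices. Closed cells lift homeomorphically, so the degrees in the cover are the same as in $Y$. Apply Theorem \ref{th:propagation} to the cellular chain complex of the cover, where each cell is its own position and $r_k=1$.
\end{proof}

\subsection{Eilenberg--MacLane graphs}
A connected graph is an \emph{Eilenberg--MacLane graph} for $G$ if its discrete fundamental group is $G$ and its higher discrete homotopy groups vanish. Such a graph exists for every group \cite{Wille}.

\begin{corollary}
If $\Gamma$ has the rational discrete cubical homology \cite{BCW} of a point, then $\cd_\QQ\,G<q^{30}$. The same bound holds for any group which has an Eilenberg--MacLane graph with vertex degrees at most $q-1$.
\end{corollary}
\begin{proof}
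The cubical chain complex has a basis of non-degenerate graph maps $\{0,1\}^k\to\Gamma$. Take the image of $(0,\dots,0)$ as the position, and apply Theorem \ref{th:propagation} with $r_k=1$.

The universal cover of an Eilenberg--MacLane graph has the same vertex degrees, carries a free action of the group, and has trivial discrete homotopy groups \cite{KM}. By the discrete Hurewicz theorem \cite{CK}, it has the cubical homology of a point. So the second assertion follows from the first.
\end{proof}

\subsection{Contracting means}
The last application concerns groups with a coarse analogue of the midpoint map of a convex metric space.

\begin{proposition}
Let $G$ be a finitely generated group with a left-invariant pseudometric $d'$ quasi-isometric to a word metric. Let $m:G\times G\to G$ satisfy $m(gx,gy)=gm(x,y)$. Assume that there are $0\leq\alpha<1$ and $C\geq0$ such that, for all $x,x',y$, both $d'(m(x,y),m(x',y))$ and $d'(m(y,x),m(y,x'))$ are at most $\alpha\,d'(x,x')+C$. Then $\cd_\QQ\,G<\infty$.
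\end{proposition}
\begin{proof}
Compose the Alexander--Whitney diagonal $\NN\to\NN\otimes\NN$, the Eilenberg--Zilber map, and the map induced by $m$. The result is an equivariant augmentation-preserving endomorphism of $\NN$, so it is homotopic to the identity. It sends $(x_0,\dots,x_n)$ to a combination of images under $m$ of sequences of couples $(x_i,x_j)$. Each step of such a sequence moves one coordinate from $x_{i-1}$ to $x_i$, and each $i\in\{1,\dots,n\}$ is used exactly once. So a sequence of $d'$-length $L$ goes to a combination of sequences of $d'$-length at most $\alpha L+Cn$.

Iterating, we see that every $n$-cycle of $\NN\otimes_GA$ is homologous to a cycle of $d'$-length at most $(1+C/(1-\alpha))n$. Its word length is at most $an$, where the integer $a\geq1$ does not depend on $n$ or $A$. By Corollary \ref{cor:main}, $H_n(G;A)=0$ for all $n\geq q^{30a}$ and all $A$. For a countable group the cohomological dimension exceeds the homological dimension by at most one \cite[Th.~4.6]{Bieri}.
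\end{proof}

\end{document}
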